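\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\udim}{\underline{dim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}

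\begin{document}

\title{Canonical algebras and Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any canonical algebra over a finite field: domestic, tubular or wild, given by a quiver or by a species. We show that the quotient of the complex degenerate composition Lie algebra $L(A)_1^{\C}$ by Asashiba's ideal, suitably extended to species, is the derived Kac-Moody algebra of an explicit Cartan matrix. This realizes all simple complex Lie algebras and the derived Kac-Moody algebras of all star-shaped trees. A version of the theorem holds for all concealed-canonical algebras. When the ideal has period one, the cosets of exceptional modules are root vectors with Chevalley's normalization.
\end{abstract}

\maketitle

\section*{Introduction}

The Hall algebra of a finite-dimensional algebra $A$ over a field with $q$ elements records the numbers of submodules with prescribed isoclass and prescribed factor module \cite{RiH}. Modulo $q-1$ the indecomposable modules span a Lie algebra under the commutator. By varying the field and taking the subalgebra generated by the simple modules, one obtains the degenerate composition Lie algebra $L(A)_1$. It is positively graded, so a simple Lie algebra, or a whole Kac-Moody algebra, has to be sought among its quotients.

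For hereditary algebras of Dynkin type Ringel obtained the positive parts of the simple Lie algebras. Peng and Xiao \cite{PX} reached all symmetrizable derived Kac-Moody algebras by passing to root categories and adjoining a Cartan part. Asashiba \cite{As1} used the Hall commutator alone, and obtained the simple Lie algebras as quotients from tame hereditary algebras. In \cite[Theorem 4.4]{As2} he found a simpler form of the ideal. Let $A$ be a domestic canonical algebra given by a quiver, of simply-laced Dynkin type $\Delta$, and let $\delta=(1,\dots,1)$. If each simple module $S$ is identified with the indecomposable module of dimension vector $\udim S+\delta$, then $L(A)_1^{\C}$ becomes the simple Lie algebra of type $\Delta$. He proposed two extensions, one to tubular algebras and one to Ringel's canonical algebras given by species \cite{RiC}. Chen and Lin \cite{CL} carried out the first, for tubular algebras given by quivers. To our knowledge the quotient has not been determined for species or for wild canonical algebras.

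In this paper we determine it for every canonical algebra over every finite field (Theorem \ref{thm:main}). For a canonical algebra given by a quiver, with any number of arms of any lengths, the answer is the derived Kac-Moody algebra of the star $\Delta$. For species three new features appear. The vector $\delta$ may have to be replaced by a multiple $N\delta$, one relation may need a sign, and the resulting diagram is an unfolding of $\Delta$, which may contain cycles. The types $B_n$, $C_n$, $F_4$, $G_2$ are obtained with $N=1$ and without signs. We deduce the theorem from a statement on all concealed-canonical algebras (Theorem \ref{thm:concealed}). We also extend the description of root spaces in \cite[Theorem 4.9]{As2}, and show that the scalars left undetermined there are $\pm1$ (Theorem \ref{thm:root}). The restriction on the characteristic made in \cite{As2} is not needed.

Our proof relies on the connection between weighted projective lines and loop algebras, due to Schiffmann \cite{Sc}, Lin and Peng \cite{LiP} and Crawley-Boevey \cite{CB}; see also \cite{DSX,FLX}. In particular, Sect.~\ref{sub:relations} adapts the computations of \cite{CB} to species. The use of Harder-Narasimhan filtrations in Sect.~\ref{sub:stability} follows Reineke \cite{Re} and Joyce \cite{Jo}; see also \cite{BT}. With these tools we embed $L(A)_1^{\C}$ in a Lie algebra that has an evaluation homomorphism onto a Kac-Moody algebra. We then show that the kernel of the evaluation on $L(A)_1^{\C}$ is generated by one relation for each simple module.

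Sections 1, 2 and 3 recall what we need on Kac-Moody algebras, Hall algebras and canonical algebras. The theorems are stated in Sect.~4. After the preparations of Sect.~5, the realization theorems are proved in Sect.~6 and the theorem on root spaces in Sect.~7. Sect.~8 contains examples.

\section{Preliminaries}

\subsection{Notation}
We fix a finite field $k$ and an algebraic closure of it. Algebras are finite-dimensional, basic and connected. For a finite extension $K$ of $k$ we put $X^K:=X\otimes_kK$, and dimensions of spaces defined over $K$ are taken over $K$. For an indecomposable object $X$ let $d(X):=\dim(\End X/\rad\End X)$. We call $X$ \emph{exceptional} if moreover $\Ext^1(X,X)=0$. The class of an object $X$ in the Grothendieck group is $\udim X$. The Euler form is $\langle-,-\rangle$, and $(w,w'):=\langle w,w'\rangle+\langle w',w\rangle$. The simple modules over an algebra $A$ are denoted by $S_x$ $(x\in Q_0)$, and $e_x:=\udim S_x$.

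\subsection{Kac-Moody algebras}\label{sub:KM}
For a symmetrizable generalized Cartan matrix $C=(c_{xy})$, let $\g(C)$ be the complex Lie algebra with generators $E_x,F_x,H_x$ and relations
\begin{equation}\label{eq:KM}
\begin{gathered}
[H_x,H_y]=0,\qquad [E_x,F_y]=\delta_{xy}H_x,\\
[H_x,E_y]=c_{xy}E_y,\qquad [H_x,F_y]=-c_{xy}F_y,
\end{gathered}
\end{equation}
together with the Serre relations $(\ad E_x)^{1-c_{xy}}E_y=0=(\ad F_x)^{1-c_{xy}}F_y$ for $x\ne y$. By the Gabber-Kac theorem \cite[Theorem 9.11]{Kac} it is the derived algebra of the Kac-Moody algebra of $C$. If elements of a complex Lie algebra satisfy \eqref{eq:KM} and all $\ad E_x$, $\ad F_x$ are locally nilpotent, then the Serre relations follow from the representation theory of $\mathfrak{sl}_2$. The \emph{height} grading gives $E_x$ degree $1$ and $F_x$ degree $-1$.

\begin{lem}\label{lem:ideal}
An ideal of $\g(C)$ that is graded by height and has no nonzero element of height $0$ is zero.
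\end{lem}

\begin{proof}
An element of the least positive height occurring in the ideal commutes with all $F_x$, so it vanishes by \cite[Lemma 1.5]{Kac}. Negative heights are treated in the same way.
\end{proof}

\section{Lie algebras defined by Hall numbers}

\subsection{Composition Lie algebras}
Let $F^Z_{XY}$ be the number of subobjects $U$ of $Z$ with $U\cong Y$ and $Z/U\cong X$. The Hall algebra $\mathcal H(A)$ has a $\Z$-basis $(u_X)$ indexed by the isoclasses of modules, and $u_Xu_Y=\sum_ZF^Z_{XY}u_Z$. In $\mathcal H(A)/(|k|-1)$ the $u_X$ with $X$ indecomposable span a Lie subalgebra $\overline L(A)/(|k|-1)$.

As in \cite{As2}, let $\Omega$ be the set of finite extensions $K$ of $k$ such that $(\End X)^K$ is a field for every exceptional module $X$. If $X^K$ is indecomposable for all $K\in\Omega$, we put
\[
\bu_X:=(u_{X^K})_{K\in\Omega}\in\prod_{K\in\Omega}\overline L(A^K)/(|K|-1).
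\]
The elements $\bu_{S_x}$ generate the \emph{degenerate composition Lie algebra} $L(A)_1$. It is graded by $K_0(A)$, and $L(A)_1^{\C}:=L(A)_1\otimes_{\Z}\C$.

\subsection{Root categories}\label{sub:PX}
Let $\cC$ be one of the hereditary categories of Sect.~3, over a finite field $K$. The root category $\Db(\cC)/[2]$ is triangulated \cite{Ke}. Its indecomposable objects are $X$ and $X[1]$, with $X$ indecomposable in $\cC$. For indecomposable objects $X,Y,Z$ of the root category, let $W^Z_{XY}$ be the set of triangles $Y\to Z\to X\to Y[1]$, and let $F^Z_{XY}$ be the number of orbits of $\Aut X\times\Aut Y$ on it. By \cite[Sect.~4.1]{Hu},
\begin{equation}\label{eq:W}
F^Z_{XY}\equiv\frac{|W^Z_{XY}|}{|\Aut X|\,|\Aut Y|}\pmod{|K|-1},
\end{equation}
where the fraction in lowest terms has denominator prime to $|K|-1$.

Let $\mathfrak h$ be a copy of the subgroup of $K_0(\cC)\otimes\mathbb Q$ generated by the elements $\udim X/d(X)$. We write $\kappa(w)$ for the element of $\mathfrak h$ corresponding to $w$. The theorem of Peng and Xiao \cite{PX,Hu} states that $(\mathfrak h\oplus\bigoplus_X\Z u_X)/(|K|-1)$ is a $K_0(\cC)$-graded Lie algebra $\mathfrak L(\cC)$, with $\mathfrak h$ abelian and
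\begin{gather*}
[u_X,u_Y]=\sum_Z(F^Z_{XY}-F^Z_{YX})u_Z\qquad(Y\not\cong X[1]),\\
[u_X,u_{X[1]}]=-\kappa(\udim X/d(X)),\qquad[\kappa(w),u_X]=(w,\udim X)u_X.
\end{gather*}
Here $X,Y,Z$ run over the indecomposable objects of the root category. The shift induces an automorphism of $\mathfrak L(\cC)$. Hence
\[
u_X^-:=-u_{X[1]},\qquad\kappa(w)^-:=\kappa(w)
\]
defines an involutive anti-automorphism, which we call \emph{transposition}.

\begin{lem}\label{lem:rotation}
$(1)$ For indecomposable $X,Y,Z\in\cC$, the number $F^Z_{XY}$ is the Hall number in $\cC$. The coefficient of $u_X$ in $[u_Z,u_Y^-]$ is
\[
(F^Z_{XY}-F^Z_{YX})\,|\Aut X|/|\Aut Z|.
\]

$(2)$ If $A=\End(T)^{\mathrm{op}}$ for a tilting object $T$ of $\cC$, then $u_X\mapsto u_X$ embeds $\overline L(A)/(|K|-1)$ in $\mathfrak L(\cC)$ as a Lie subalgebra.
\end{lem}

\begin{proof}
For indecomposable $X,Y\in\Db(\cC)$ at most one of the spaces $\Hom(X,Y[2n])$ is nonzero. So a triangle of the root category with three indecomposable terms lifts to $\Db(\cC)$, uniquely up to an even shift. Both $\cC$ and $\md A$ have global dimension at most $2$. Hence such triangles with end terms in $\cC$, or in $\md A$, correspond bijectively to short exact sequences. This gives (2) and the first assertion of (1). For the second, note that $[u_Z,u_Y^-]=[u_{Y[1]},u_Z]$. Rotation gives bijections $W^X_{Y[1],Z}\cong W^Z_{XY}$ and $W^X_{Z,Y[1]}\cong W^Z_{YX}$, and we apply \eqref{eq:W}.
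\end{proof}

\section{Canonical algebras}

\subsection{The hereditary category}
Canonical algebras are understood in the general sense of \cite{RiC}. Such an algebra is built from a tame bimodule, finitely many pairwise non-isomorphic simple regular representations of it, and a weight $p_i\ge2$ for each of these. The \emph{concealed-canonical} algebras are those with a sincere separating family of stable tubes \cite{LP}. They include the canonical, the tame hereditary and the tubular algebras.

From now on $A$ is a concealed-canonical algebra with a fixed such family. If $A$ is canonical, we take the family of modules of defect zero. Then $A=\End(T)^{\mathrm{op}}$ for a tilting bundle $T$ in the hereditary category $\cC$ of coherent sheaves on an exceptional curve. We identify $\Db(\md A)$ with $\Db(\cC)$, and write $K_0$ for their Grothendieck group. We use the following known facts; see \cite{RiC,LP,Ku}, and also \cite{GL,DR} for (C3).

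\smallskip
(C1) There is an autoequivalence $\tau$ of $\cC$ such that $\Ext^1(X,Y)$ is dual to $\Hom(Y,\tau X)$, and there is a $\tau$-invariant surjection $\rank\colon K_0\to\Z$. An indecomposable object is either \emph{torsion} (of finite length and rank $0$) or a \emph{bundle} (without simple subobjects and of positive rank). If $X$ is torsion and $V$ is a bundle, then $\Hom(X,V)=0=\Ext^1(V,X)$. Endomorphism rings of exceptional objects are fields. The quiver of $A$ has no oriented cycles. An indecomposable $A$-module of rank $\ge0$ lies in $\cC$ and has projective dimension at most $1$. One of negative rank lies in $\cC[1]$ and has injective dimension at most $1$.

(C2) The indecomposable torsion objects are the modules of the tubular family. They are uniserial in $\cC$, distinct tubes are orthogonal, and $d(X)$ is constant on each tube. Tops and lengths of torsion objects will be taken in $\cC$. Let $\mathcal T_1,\dots,\mathcal T_t$ $(t\ge0)$ be the non-homogeneous tubes. The simple objects of $\mathcal T_i$ are $S_{ij}$ $(j\in\Z/p_i\Z)$, with $\tau S_{ij}=S_{i,j-1}$. The objects of $\mathcal T_i$ of length less than $p_i$ are exceptional.

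(C3) The objects $X$ with $\Hom(X,S_{ij})=0=\Ext^1(X,S_{ij})$ for all $i$ and all $j\ne0$ form an exact abelian subcategory $\cC^\circ$. It is derived equivalent to a tame bimodule algebra, whose minimal positive radical vector we denote by $\delta$. Put $\eps:=1$ if the bimodule has dimensions $(2,2)$, and $\eps:=2$ if it has dimensions $(1,4)$ or $(4,1)$. The indecomposable bundles of $\cC^\circ$ are exceptional. They are the line bundles $V_r$ $(r\in\Z)$ and, if $\eps=2$, the middle terms of the almost split sequences
\[
0\to V_r\to B_r\to V_{r+1}\to0
\]
of $\cC^\circ$. The space $\Hom(V_r,B_r)$ has dimension $4$ over $\End V_r$ and dimension $1$ over $\End B_r$. We have $\udim V_r=\udim V_0+r\delta$ and $\langle\udim V_0,\delta\rangle=\eps\,d(V_0)$. For $r<s$ we have $\Hom(V_s,V_r)=0=\Ext^1(V_r,V_s)$. Nonzero torsion objects of $\cC^\circ$ have classes in $\Z_{>0}\delta$.

(C4) For a suitable choice of the $S_{i0}$, which we fix, there is a tilting bundle $T'$ such that $A'=\End(T')^{\mathrm{op}}$ is canonical and has the simple modules
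\[
P,\qquad S_{ij}\ (j\ne0),\qquad\tau P'[1].
\]
Here $P$ and $P'$ are the projective modules at the two end vertices. They are bundles in $\cC^\circ$, of ranks $1$ and $\eps$ in some order. If $\eps=1$, we number the line bundles so that $P=V_0$ and $P'=V_1$. If $A$ is canonical, we take $T'=T$.

(C5) The tubular shift at a homogeneous tube is an autoequivalence $\sigma$ of $\cC$ that fixes every $S_{ij}$ and changes classes by multiples of $\delta$. For bundles $X,Y$ and $n\gg0$ we have $\Ext^1(X,\sigma^nY)=0=\Hom(\sigma^nX,Y)$. In particular $V_r$ and $V_{-r}[1]$ are $A$-modules for $r\gg0$.

\smallskip
Since $\tau\delta=\delta$, we have $(\delta,-)=0$. A bundle whose class lies in $K_0(\cC^\circ)$ belongs to $\cC^\circ$, because the Euler form computes the dimensions of its spaces of maps to the $S_{ij}$.

\begin{lem}
The set $\Omega$ is infinite and depends only on $\cC$. For $K\in\Omega$ the algebra $A^K$ is concealed-canonical with the same $K_0$ and Euler form, and the objects $S_{ij}^K$, $V_r^K$, $B_r^K$ play the same roles in the corresponding category $\cC^K$.
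\end{lem}

\begin{proof}
If $K\in\Omega$, then $[K:k]$ is prime to all $d(S_x)$. Conversely, assume this. Then the $S_x^K$ are simple, so $K_0(A^K)=K_0$ and the Galois group acts trivially on it. Let $X\in\cC$ be exceptional. As $(\End X)^K$ is a product of fields, the indecomposable summands of $X^K$ are pairwise orthogonal exceptional objects. They are Galois conjugate, so they have the same class $w$. Since $\langle w,w\rangle>0$, there is only one summand. Thus $K\in\Omega$ if and only if all exceptional objects of $\cC$ stay indecomposable, and the first assertion follows.

For such $K$ the bimodule defining $A'$ remains a tame bimodule. The chosen simple regular representations remain simple regular, since their endomorphism rings $\End S_{i0}$ remain fields. So $(A')^K$ is the canonical algebra of the extended data. Field extension preserves classes, ranks and vanishing of $\Hom$ and $\Ext$, which gives the remaining assertions.
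\end{proof}

\subsection{Cartan matrices}
Define positive integers $d_i$ and $m_i$ by
\[
\sum_{j\in\Z/p_i\Z}\udim S_{ij}=d_i\delta,\qquad m_i=\dim_{\End S_{i0}}\Hom(V_0,S_{i0}).
\]
The first definition makes sense because the object of length $p_i$ with top $S_{i0}$ lies in $\cC^\circ$. Let
\[
\Delta_0:=\{*\}\cup\{(i,j)\mid1\le i\le t,\ 1\le j<p_i\}.
\]
Put $\alpha_*:=\udim V_0$, $\alpha_{(i,j)}:=\udim S_{ij}$, $d_*:=1$ and $d_{(i,j)}:=d_i$. The $\alpha_v$ and $\delta$ form a basis of $K_0$. Let $\deg\colon K_0\to\bigoplus_v\Z\alpha_v$ be the projection with kernel $\Z\delta$, and set
\[
\lambda_v(w):=(\alpha_v,w)/\langle\alpha_v,\alpha_v\rangle,\qquad a_{vv'}:=\lambda_v(\alpha_{v'}).
\]
By (C1)--(C3), $(a_{vv'})$ is the Cartan matrix of a valued star $\Delta$. Its nonzero off-diagonal entries are
\[
a_{*,(i,1)}=-\eps d_i,\qquad a_{(i,1),*}=-m_i,\qquad a_{(i,j),(i,j\pm1)}=-1.
\]

\begin{defn}
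A \emph{period} of $A$ is a positive common multiple $N$ of $\eps,d_1,\dots,d_t$. For a period $N$, let $C_N$ be the generalized Cartan matrix indexed by the pairs $(v,a)$, with $v\in\Delta_0$ and $a\in\Z/(N/d_v)\Z$, whose nonzero off-diagonal entries are
\begin{align*}
&c_{((i,j),a),((i,j\pm1),a)}=-1,\\
&c_{(*,a),((i,1),b)}=-1,\quad c_{((i,1),b),(*,a)}=-m_i&&\text{if }a\equiv b\bmod N/d_i,\\
&c_{(*,a),(*,a+N/2)}=-1&&\text{if }\eps=2.
\end{align*}
\end{defn}

The matrix $C_N$ becomes symmetric when the rows of the $i$-th arm are divided by $m_i$. If $1$ is a period, then $C_1=(a_{vv'})$, and we write $\g(\Delta)$ for $\g(C_1)$.

\section{Realization of Kac-Moody algebras}

We write $M(w)$ for the indecomposable $A$-module of class $w$ whenever it exists and is unique up to isomorphism.

\begin{defn}
Let $A$ be canonical and $N$ a period. Put $s_x:=(-1)^{N/2}$ if $\rank S_x=\pm2$, and $s_x:=1$ otherwise. Let $I_N(A)$ be the ideal of $L(A)_1^{\C}$ generated by
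\[
\bu_{M(e_x+N\delta)}-s_x\bu_{S_x}\qquad(x\in Q_0).
\]
A bar denotes the coset modulo this ideal.
\end{defn}

We show in Sect.~\ref{sub:canonical} that the modules $M(e_x+N\delta)$ are defined and that these elements lie in $L(A)_1^{\C}$. If $A$ is given by a quiver, then $\eps=d_i=m_i=1$ and $\delta=(1,\dots,1)$, and $I_1(A)$ is given by the relations of \cite[Definition 4.1]{As2}.

\begin{thm}\label{thm:main}
For every canonical algebra $A$ over a finite field and every period $N$ of $A$ there is an isomorphism
\[
\phi\colon\g(C_N)\xrightarrow{\ \sim\ }L(A)_1^{\C}/I_N(A).
\]
If $N=1$, it is given by $\phi(E_v)=\bar\bu_{M(\alpha_v)}$ for all $v$, $\phi(F_v)=\bar\bu_{M(\delta-\alpha_v)}$ for $v\ne*$, and $\phi(F_*)=-\bar\bu_{M(\delta-\alpha_*)}$.
\end{thm}

This is the explicit form, for canonical algebras, of the following theorem.

\begin{thm}\label{thm:concealed}
Let $A$ be a concealed-canonical algebra over a finite field and $N$ a period. There is a surjective homomorphism $\psi\colon L(A)_1^{\C}\to\g(C_N)$ with the following properties.
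\begin{enumerate}
\item For each $x\in Q_0$ the component of $L(A)_1^{\C}$ of degree $e_x+N\delta$ is one-dimensional. It contains a unique element $\bu'_x$ with $\psi(\bu'_x)=\psi(\bu_{S_x})$.
\item The kernel of $\psi$ is the ideal generated by the elements $\bu'_x-\bu_{S_x}$.
\end{enumerate}
\end{thm}

For canonical $A$, the map $\psi$ induces $\phi^{-1}$. Let $y\mapsto y^-$ also denote the anti-automorphism of $\g(\Delta)$ that exchanges $E_v$ and $F_v$. For a real root $\beta$ with coroot $\beta^\vee$, we call $y\in\g(\Delta)_\beta$ \emph{normalized} if $[y,y^-]=\beta^\vee$. This condition determines $y$ up to sign.

\begin{thm}\label{thm:root}
Let $N=1$ in Theorem \ref{thm:concealed}. Let $M$ be an exceptional $A$-module, or a module of the tubular family with $\udim M\notin\Z\delta$. Then $\bu_M\in L(A)_1^{\C}$, the vector $\beta=\deg\udim M$ is a real root of $\g(\Delta)$, and $\psi(\bu_M)$ is a normalized vector of $\g(\Delta)_\beta$.

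If $\Delta$ is a Dynkin diagram, then every root arises from an exceptional module. In this case the vectors $\psi(\bu_M)$ and $H_v$ form a Chevalley basis, up to signs and repetitions.
\end{thm}

\section{Preparations for the proof}

We write $L:=L(A)_1^{\C}$ and
\[
\Pi:=\bigoplus_{w\in K_0}\Bigl(\prod_{K\in\Omega}\mathfrak L(\cC^K)_w\Bigr)\otimes_{\Z}\C .
\]
By Lemma \ref{lem:rotation}(2) and flatness of $\C$, we may regard $L$ as a graded subalgebra of $\Pi$. The notation $\bu_X$ and transposition extend to $\Pi$.

Since $\Omega$ is infinite, $\C$ embeds in $(\prod_K\Z/(|K|-1))\otimes\C$. So we may compare complex coefficients of the $\bu_X$. Likewise $\kappa$ embeds $K_0\otimes\C$ in $\Pi_0$. Indeed $d(X)$ divides all values of $\langle\udim X,-\rangle$, so for each $K$ the group $\mathfrak h$ lies between $K_0$ and $D^{-1}K_0$, where $D\neq0$ is the determinant of the Euler form.

\subsection{Semistable modules}\label{sub:stability}
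Consider the complete graded associative algebra
\[
\widehat{\mathcal H}:=\prod_{w\ge0}\Bigl(\prod_{K\in\Omega}\mathcal H(A^K)_w/(|K|-1)\Bigr)\otimes_{\Z}\C
\]
and its Lie subalgebra $\widehat L:=\prod_wL_w$. Let $\theta\colon K_0\to\Z$ be linear. A module $X$ is \emph{$\theta$-semistable} if $\theta(\udim X)=0$ and $\theta(\udim U)\le0$ for all submodules $U$. These modules form an exact abelian subcategory \cite{Ki}. Let $1_\theta\in\widehat{\mathcal H}$ be given, for each $K$, by the sum of the $u_X$ over all $\theta$-semistable $A^K$-modules, including $0$.

\begin{lem}\label{lem:log}
We have $\log1_\theta\in\widehat L$.
\end{lem}

\begin{proof}
Let $g\in\widehat{\mathcal H}$ be the sum of all $u_X$. For a simple module $S$ we have $u_S^n\equiv n!\,u_{S^n}$ modulo $|K|-1$. As the quiver of $A$ has no oriented cycles, $g$ is the product of the $\exp\bu_{S_x}$ in a suitable order. So $g\in\exp\widehat L$ by the Campbell-Hausdorff formula.

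Induction on the total dimension shows that there is a unique factorization $g=g_-g_0g_+$ in which $g_--1$, $g_0-1$ and $g_+-1$ are supported in the nonzero degrees with $\theta<0$, $\theta=0$ and $\theta>0$, respectively. The same induction, with the Campbell-Hausdorff formula, produces such a factorization inside $\exp\widehat L$. Hence $g_0\in\exp\widehat L$. On the other hand, group the Harder-Narasimhan factors of each module for the slope $\theta/\dim$ by the sign of their slope. This gives such a factorization with $g_0=1_\theta$.
\end{proof}

\begin{prop}\label{prp:exceptional}
If $M$ is an exceptional $A$-module, then $\bu_M\in L$.
\end{prop}

\begin{proof}
By (C1) and duality we may assume that $M$ has projective dimension at most $1$. Put $m:=\udim M$, let $|w|$ denote the total dimension, and set
\[
\theta(w):=\langle m,w\rangle\,|m|-\langle m,m\rangle\,|w|.
\]
Let $U$ be a nonzero proper submodule of $M^K$. Since $\End M^K$ is a field, $\Hom(M^K,U)=0$. Thus $\langle m,\udim U\rangle\le0$ and $\theta(\udim U)<0$. So $M^K$ is a simple object among the $\theta$-semistable modules.

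If $X\ne0$ is $\theta$-semistable, then $\langle m,\udim X\rangle>0$. So there is a nonzero map $M^K\to X$, which is injective with semistable cokernel. By induction, and since $\Ext^1(M,M)=0$, the module $X$ is a direct sum of copies of $M^K$. Therefore $1_\theta=\exp\bu_M$, and Lemma \ref{lem:log} applies.
\end{proof}

\subsection{Tubes and line bundles}\label{sub:relations}
Fix a tube $\mathcal T_i$. For integers $a>b$ put $U_{ab}:=\bu_X$, where $X$ has top $S_{ia}$ and length $a-b$, and put $U_{ba}:=U_{ab}^-$. Then $U_{a+p_i,b+p_i}=U_{ab}$. If $l:=(a-b)+(a'-b')$ is nonzero, then
\begin{equation}\label{eq:tube}
[U_{ab},U_{a'b'}]=\delta_{ba'}U_{a,a-l}-\delta_{b'a}U_{a',a'-l},
\end{equation}
with Kronecker symbols modulo $p_i$. For $a>b$ and $a'>b'$ this holds because a uniserial object has only one subobject of each length. The other cases follow from Lemma \ref{lem:rotation}(1), since $d(X)$ is constant on the tube, and by transposition. If $l=0$, the bracket is zero unless $U_{a'b'}=U_{ba}$.

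For $v\in\Delta_0$ and $r\in d_v\Z$ define
\[
\be_{*,r}:=\bu_{V_r},\qquad\be_{(i,j),r}:=U_{j,\,j-1-rp_i/d_i},\qquad\bff_{v,r}:=\be_{v,-r}^-.
\]
The degrees of $\be_{v,r}$ and $\bff_{v,r}$ are $\alpha_v+r\delta$ and $-\alpha_v+r\delta$. We set both equal to $0$ if $d_v\nmid r$. For positive $n\in d_v\Z$ define
\begin{align*}
\bh_{(i,j),n}&:=U_{j,\,j-np_i/d_i}-U_{j-1,\,j-1-np_i/d_i},\\
\bh_{*,n}&:=\Bigl(\sum_X\frac{\langle\alpha_*,\udim\tp X\rangle}{d(V_0)}\,u_X\Bigr)_{K\in\Omega},
\end{align*}
where $X$ runs over the indecomposable objects of $\cC^K$ of class $n\delta$. Finally put $\bh_{v,-n}:=\bh_{v,n}^-$ and $\bh_{v,0}:=\kappa(\alpha_v)/\langle\alpha_v,\alpha_v\rangle$. Then $\ad\bh_{v,0}$ acts on $\Pi_w$ by the scalar $\lambda_v(w)$, and $\kappa(\delta)$ is central.

\begin{lem}\label{lem:torsion}
Let $X\in\cC^K$ be indecomposable of class $n\delta$, with top $S$. Put $\mu_X(w):=\langle w,\udim S\rangle/d(S)$. Then the $K$-components of the elements above satisfy
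\[
[u_X,\be_{v,r}]=\mu_X(\alpha_v)\be_{v,r+n},\qquad[u_X,\bff_{v,r}]=-\mu_X(\alpha_v)\bff_{v,r+n}.
\]
Moreover $[\be_{*,r},\bff_{*,s}]=\bh_{*,r+s}$ whenever $r+s\ne0$.
\end{lem}

\begin{proof}
For $v\ne*$ the formulas follow from \eqref{eq:tube} and the orthogonality of distinct tubes. For $v=*$ we omit the superscript $K$. The only indecomposable object of class $\alpha_*+(r+n)\delta$ is $V_{r+n}$, and it has no torsion subobject. Every epimorphism $V_{r+n}\to X$ has kernel isomorphic to $V_r$. As $\Hom(V_{r+n},-)$ is exact on torsion objects, the number of these epimorphisms is
\[
|\Hom(V_{r+n},\rad X)|\cdot\bigl(|K|^{\langle\alpha_*,\udim S\rangle}-1\bigr).
\]
Dividing by $|\Aut X|$ and reducing modulo $|K|-1$ gives $\mu_X(\alpha_*)$. This proves the first formula, and the second follows by Lemma \ref{lem:rotation}(1) and transposition. Dividing by $|\Aut V_{r+n}|$ instead gives $\langle\alpha_*,\udim S\rangle/d(V_0)$. By Lemma \ref{lem:rotation}(1) this is the coefficient of $u_X$ in $[u_{V_{r+n}},u_{V_r}^-]$. The last assertion follows for $r+s>0$, and by transposition for $r+s<0$.
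\end{proof}

For $n\in d_v\Z$ put
\[
a_{vv'}(n):=\begin{cases}0&\text{if }d_{v'}\nmid n,\\6&\text{if }v=v'=*,\ \eps=2\text{ and $n$ is odd},\\a_{vv'}&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prp:relations}
For $r,n\in d_v\Z$ and $s\in d_{v'}\Z$ we have
\begin{gather}
[\be_{v,r},\bff_{v',s}]=\delta_{vv'}\Bigl(\bh_{v,r+s}+\delta_{r,-s}\frac{r\,\kappa(\delta)}{\langle\alpha_v,\alpha_v\rangle}\Bigr),\label{eq:ef}\\
[\bh_{v,n},\be_{v',s}]=a_{vv'}(n)\be_{v',s+n},\qquad[\bh_{v,n},\bff_{v',s}]=-a_{vv'}(n)\bff_{v',s+n}.\label{eq:he}
\end{gather}
For fixed $v$ the $\be_{v,r}$ commute, unless $v=*$ and $\eps=2$. In that case they generate the span of the $\bu_{V_r}$ and $\bu_{B_r}$, and
\begin{equation}\label{eq:B}
[\be_{*,r+1},\be_{*,r}]=4\bu_{B_r}.
\end{equation}
\end{prop}

\begin{proof}
The class $w=\alpha_*-\alpha_{(i,j)}+n\delta$ has rank $1$ and satisfies $\langle w,\alpha_{(i,j)}\rangle<0$. So no indecomposable object has class $\pm w$. This proves \eqref{eq:ef} when exactly one of $v,v'$ is $*$. The other cases follow from \eqref{eq:tube}, Lemma \ref{lem:torsion} and the definition of $[u_X,u_{X[1]}]$.

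Equation \eqref{eq:he} is clear for $n=0$, and transposition reduces it to $n>0$. We apply Lemma \ref{lem:torsion}. If $v=(i,j)$, the two terms of $\bh_{v,n}$ contribute
\[
\bigl(\langle\alpha_{v'},\alpha_v\rangle-\langle\alpha_{v'},\tau\alpha_v\rangle\bigr)/d(S_{ij})=a_{vv'}.
\]
Let $v=*$ and $v'=(i,j)$. If $d_i\nmid n$, no term of $\bh_{*,n}$ lies in $\mathcal T_i$. Otherwise exactly one does. It has top $S_{i0}$ and coefficient $\eps d_i$, so it contributes $-\eps d_i\delta_{j1}=a_{vv'}$.

It remains to treat $v=v'=*$, and we omit this subscript. By Lemma \ref{lem:torsion} and transposition, $[\bh_n,\be_s]=\gamma_n\be_{s+n}$ for all $n\in\Z$. Here $\gamma_n\in(\prod_K\Z/(|K|-1))\otimes\C$ does not depend on $s$, and $\gamma_0=2$. By \eqref{eq:ef},
\begin{equation}\label{eq:gamma}
[\bff_0,[\be_r,\be_s]]=(\gamma_s-\gamma_r)\be_{r+s}.
\end{equation}
If $r\equiv s\bmod\eps$, then no indecomposable bundle has class $2\alpha_*+(r+s)\delta$. Hence $[\be_r,\be_s]=0$ and $\gamma_r=\gamma_s$. This settles the case $\eps=1$.

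Let $\eps=2$. By (C3) all nonzero maps $V_r\to B_r$ are injective with cokernel $V_{r+1}$. Their images are parametrized by a three-dimensional projective space, which proves \eqref{eq:B}. Put $y:=[\be_1,\be_0]$. Since $\cC^\circ$ has no indecomposable bundle of rank $3$, we have $[\be_0,y]=0$. Thus \eqref{eq:gamma} gives
\[
4y=[\bh_0,y]=[\be_0,[\bff_0,y]]=(\gamma_1-2)y,
\]
and $\gamma_1=6$ by \eqref{eq:B}. For $r+s$ odd, applying $\ad\bh_1$ to $[\be_r,\be_{s-1}]=0$ gives $[\be_{r+1},\be_{s-1}]=-[\be_r,\be_s]$. So every $[\be_r,\be_s]$ is an integer multiple of some $\bu_{B_l}$, and longer brackets vanish. For $v\ne*$ the $\be_{v,r}$ commute by \eqref{eq:tube}.
\end{proof}

Let $G$ be the complex subalgebra of $\Pi$ generated by all $\be_{v,r}$ and $\bff_{v,r}$. It is graded and stable under transposition.

\subsection{Exceptional objects}
We show next that $G$ contains $L$. For weighted projective lines, related statements are obtained by mutations in \cite{LiP,RZ}.

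\begin{lem}\label{lem:tau}
Let $\rho\in\{1,\eps\}$. There are an integer $n_\rho$ and a product $\Theta_\rho$ of divided powers of the operators $\ad\be_{(i,j),0}$ with the following property. For every indecomposable bundle $V\in\cC^\circ$ of rank $\rho$ we have $\bu_{\tau V}=\Theta_\rho\bu_{V'}$, where $V'\in\cC^\circ$ is indecomposable of class $\udim V+n_\rho\delta$.
\end{lem}

\begin{proof}
Let $Z$ be an exceptional bundle, and let $S=S_{ij}$ satisfy $\Hom(Z,S)=0$. Form the universal extension
\[
0\to Z\to Z'\to S^a\to0,\qquad a=\dim_{\End S}\Ext^1(S,Z).
\]
Then $Z'$ is a bundle without self-extensions. Every object between $Z$ and $Z'$ is indecomposable, because its endomorphism ring embeds in $\End Z$. Further, $Z'$ is the only indecomposable extension of $S^a$ by $Z$. Since $\Ext^1(-,S)$ vanishes on bundles, $(\ad u_S)^au_Z$ is $u_{Z'}$ times the number of complete flags in $S^a$. The same holds over each $K$, so $(\ad\bu_S)^a\bu_Z=a!\,\bu_{Z'}$.

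Start with an indecomposable bundle $V'\in\cC^\circ$ of rank $\rho$. For each $i$ apply this construction to $S_{i1},\dots,S_{i,p_i-1}$ in turn. The Euler form shows that, just before the step $(i,j)$, the only simple object of $\mathcal T_i$ receiving a nonzero map from the current bundle is $S_{i,j-1}$. It also shows that $a=\rho m_i$. The final bundle has no nonzero map to $S_{ij}$ for $j\ne p_i-1$, so it is $\tau V$ with $V\in\cC^\circ$. Since $\tau\delta=\delta$, the difference $\udim V'-\udim V$ does not depend on $V'$. The classes of the indecomposable bundles of rank $\rho$ in $\cC^\circ$ form one coset of $\Z\rho\delta$, so every $V$ occurs.
\end{proof}

\begin{prop}\label{prp:inG}
We have $L\subseteq G$.
\end{prop}

\begin{proof}
Each simple $A$-module is $X$ or $X[1]$ for an exceptional $X\in\cC$. So it suffices to show that $\bu_X\in G$. By (C5), $X$ is a module over $A'':=\End(\sigma^{-n}T')^{\mathrm{op}}$ for large $n$. By Proposition \ref{prp:exceptional}, $\bu_X$ lies in the subalgebra generated by the simple $A''$-modules. These have the forms $S_{ij}$ $(j\ne0)$, $V$ and $\tau V[1]$, with $V$ an indecomposable bundle of $\cC^\circ$. Their elements lie in $G$ by \eqref{eq:B}, Lemma \ref{lem:tau} and transposition.
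\end{proof}

\subsection{The evaluation homomorphism}
Fix a period $N$, and put $\g:=\g(C_N)$. Let $\xi\in\C$ be a primitive $N$-th root of unity. Put $\eps_*:=\eps$, and $\eps_v:=1$ for $v\ne*$. The following formulas are modelled on the realization of twisted affine algebras in \cite[Chap.~8]{Kac}.

\begin{prop}\label{prp:psi}
We have $G=G^-\oplus G^0\oplus G^+$, where $G^+$ is generated by the $\be_{v,r}$, $G^-$ is generated by the $\bff_{v,r}$, and $G^0$ has the $\bh_{v,r}$ and $\kappa(\delta)$ as a basis. There is a surjective homomorphism $\psi\colon G\to\g$ with $\psi(\kappa(\delta))=0$ and, for $r\in d_v\Z$,
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(\be_{v,r})=\sum_a\xi^{ar}E_{v,a},\qquad\psi(\bff_{v,r})=\eps_v\sum_a\xi^{ar}F_{v,a},\\
\psi(\bh_{v,r})=\eps_v\sum_a\xi^{ar}H_{v,a}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
We first show that the $\bh_{v,n}$ with a fixed $n>0$ are linearly independent. If no $d_i$ divides $n$, there is only $\bh_{*,n}$, which is nonzero by \eqref{eq:he}. If $d_i\mid n$, let $\Sigma_i$ be the sum of the coefficients of the $p_i$ objects of class $n\delta$ in $\mathcal T_i$. Then
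\begin{equation}\label{eq:Sigma}
\Sigma_i(\bh_{*,n})=\eps d_i,\qquad\Sigma_i(\bh_{v,n})=0\quad(v\ne*),
\end{equation}
and the $\bh_{v,n}$ with $v\ne*$ are independent by their definition. Negative $n$ are handled by transposition, and degree $0$ by the injectivity of $\kappa$.

The definition of $C_N$ gives, for $n\in d_v\Z$ and any integer $b$,
\begin{equation}\label{eq:Fourier}
\eps_v\sum_a\xi^{an}c_{(v,a),(v',b)}=a_{vv'}(n)\,\xi^{bn}.
\end{equation}
Indeed, for $v=*$ and $v'=(i,1)$ the sum runs over the $d_i$ residues $a\equiv b\bmod N/d_i$. The left side is then $-\eps d_i\xi^{bn}$ if $d_i\mid n$, and $0$ otherwise. For $v=v'=*$ and $\eps=2$ it is $2(2-(-1)^n)\xi^{bn}$. In all other cases the sum has at most one nonzero term. Hence the right sides of \eqref{eq:psi} satisfy \eqref{eq:ef} and \eqref{eq:he}, with $\kappa(\delta)$ replaced by $0$.

Pair each of $\be_{v,r},\bff_{v,r},\bh_{v,r}$ with $z^r$ times its proposed image. Let $\widetilde G\subseteq G\times\g[z,z^{-1}]$ be the subalgebra generated by these pairs and $(\kappa(\delta),0)$. It is $K_0$-graded, with $z$ of degree $\delta$. Its generators satisfy \eqref{eq:ef} and \eqref{eq:he}. Hence the sum $\widetilde G^-+\widetilde G^0+\widetilde G^+$, defined as in the statement, is stable under brackets with the generators, and equals $\widetilde G$. The sum is direct by the grading. Projecting to $G$ gives the first assertion.

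Let $J$ be the kernel of $\widetilde G\to G$. It is a graded ideal, and $J\cap\widetilde G^0=0$ by the linear independence shown above. Evaluation at $z=1$ maps $\widetilde G$ onto $\g$, because finite Fourier inversion recovers $E_{v,a}$ and $F_{v,a}$ from \eqref{eq:psi}. By Lemma \ref{lem:ideal} the image of $J$ in $\g$ is zero. A homogeneous element of $J$ has the form $(0,yz^r)$, so $J=0$. We define $\psi$ as the composite $G\cong\widetilde G\to\g$.
\end{proof}

If $\eps=2$, then \eqref{eq:B} gives
\begin{equation}\label{eq:psiB}
2\psi(\bu_{B_r})=(-1)^r\sum_{a=0}^{N/2-1}\xi^{a(2r+1)}[E_{*,a},E_{*,a+N/2}]\ne0.
\end{equation}
Replacing $r$ by $r+N/2$ multiplies this by $(-1)^{N/2}$. The same computation applies to $4\bu_{B_r}^-=[\bff_{*,-r},\bff_{*,-r-1}]$.

\begin{lem}\label{lem:real}
$(1)$ Let $w\in K_0$ with $(w,w)>0$. Then $\dim_{\C}G_w\le1$, and $\psi$ is injective on $G_w$.

$(2)$ For fixed $v$, every linear combination of the $\be_{v,r}$ acts locally nilpotently on $G$. So does every linear combination of the $\bff_{v,r}$.
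\end{lem}

\begin{proof}
We begin with an argument from \cite{CB}. Let $X$ be exceptional, and for $Y$ in the root category put
\[
\nu(Y):=\dim\Hom(X,Y[1])+\dim\Hom(Y,X[1]).
\]
If $u_Z$ occurs in $[u_X,u_Y]$, then $Z$ is the middle term of a non-split triangle with end terms $X$ and $Y$. Since $\Hom(X,X[1])=0$, the long exact sequences give $\nu(Z)<\nu(Y)$. Also $(\ad u_X)^3u_{X[1]}=0$. Hence $(\ad u_X)^{\nu(Y)+3}u_Y=0$. This bound is unchanged by field extension, so $\ad\be_{v,0}$ and $\ad\bff_{v,0}$ are locally nilpotent on $G$.

The automorphism $\exp(\ad\be_{v,0})\exp(-\ad\bff_{v,0})\exp(\ad\be_{v,0})$ is therefore defined. It maps $G_w$ onto $G_{w-\lambda_v(w)\alpha_v}$ and preserves the ideal $\ker\psi$. So $\Phi:=\{\deg w\mid G_w\ne0\}$ is stable under the simple reflections. By Proposition \ref{prp:psi}, the coordinates of an element of $\Phi$ are all $\ge0$ or all $\le0$.

(1) Assume $G_w\ne0$, and put $\beta:=\deg w$, so that $(\beta,\beta)>0$. If $\beta$ is not a multiple of some $\alpha_v$, a suitable simple reflection keeps its sign and lowers the absolute value of its height. We may thus assume that $\beta$ is a positive multiple of some $\alpha_v$. By Proposition \ref{prp:relations}, $G_w$ is then spanned by one $\be_{v,r}$ or one $\bu_{B_r}$. The assertion follows from \eqref{eq:psi} and \eqref{eq:psiB}.

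(2) It suffices to show that $\Phi\cap(\beta+\Z\alpha_v)$ is finite for every $\beta$. For $\beta\in\Z\alpha_v$ this follows from Proposition \ref{prp:relations}. Otherwise the condition on signs bounds this set on one side, and the reflection at $v$ bounds it on the other.
\end{proof}

\begin{lem}\label{lem:inL}
For every $v$ we have $\bh_{v,N}\in L$, and $\be_{v,r},\bff_{v,r},\bh_{v,r}\in L$ for all large $r\in d_v\Z$.
\end{lem}

\begin{proof}
We use Proposition \ref{prp:exceptional}. For $v\ne*$ it gives $\be_{v,0},\bff_{v,d_v}\in L$. By \eqref{eq:ef} and \eqref{eq:he} these generate $\be_{v,r},\bff_{v,r},\bh_{v,r}$ for all $r>0$. For $v=*$ the assertion on large $r$ follows from (C5). It remains to treat $\bh_{*,N}$.

If $t=0$, then $A$ has two simple modules and is hereditary. So for each $r$ one of $V_r$ and $V_r[1]$ is a module. By (C5) there is an $r$ such that both $V_r$ and $V_{r-N}[1]$ are modules. Then $\bh_{*,N}=[\be_{*,r},\bff_{*,N-r}]\in L$.

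If $t>0$, take $\theta=-\rank$. By (C1) the $\theta$-semistable modules are the torsion objects. Let $y$ be the component of $\log1_\theta$ of degree $N\delta$. By Lemma \ref{lem:log} it lies in $L\subseteq G$, so it is a linear combination of the $\bh_{v,N}$. A uniserial object of length $l$ occurs in $\log1_\theta$ with the coefficient
\[
\sum_{s=1}^l\frac{(-1)^{s-1}}s\binom{l-1}{s-1}=\frac1l .
\]
Thus $\Sigma_1(y)=d_1/N\ne0$. By \eqref{eq:Sigma}, $\bh_{*,N}$ occurs in $y$ with a nonzero coefficient. Hence $\bh_{*,N}\in L$.
\end{proof}

\section{Proof of the main theorems}

We first prove Theorem \ref{thm:concealed} for the restriction of $\psi$ to $L$.

\subsection{The ideal}
Since $\psi(\bh_{v,N})=\psi(\bh_{v,0})$, we have
\begin{equation}\label{eq:shift}
\psi([\bh_{v,N},y])=\lambda_v(w)\psi(y)\qquad(y\in G_w).
\end{equation}
Let $x\in Q_0$. As $(e_x,e_x)>0$, there is a $v$ with $\lambda_v(e_x)\ne0$. Put
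\[
\bu'_x:=\lambda_v(e_x)^{-1}[\bh_{v,N},\bu_{S_x}]\in L_{e_x+N\delta}.
\]
Then $\psi(\bu'_x)=\psi(\bu_{S_x})$. By Lemma \ref{lem:real}(1) this image is nonzero, and Theorem \ref{thm:concealed}(1) follows. Let $I$ be the ideal of $L$ generated by the $\bu'_x-\bu_{S_x}$. Then $\psi$ induces a homomorphism $\bar\psi\colon L/I\to\g$.

\begin{lem}\label{lem:congruence}
Let $(w,w)>0$ and $n\ge0$. Suppose that $y\in L_w$ and $y'\in G_{w+nN\delta}$ satisfy $\psi(y)=\psi(y')$. Then $y'\in L$ and $y'-y\in I$.
\end{lem}

\begin{proof}
By \eqref{eq:shift} and Lemma \ref{lem:real}(1), the equality $[\bh_{v,N},\bu_{S_x}]=\lambda_v(e_x)\bu'_x$ holds for all $v$ and $x$. The $\bu_{S_x}$ generate $L$, so the Leibniz rule gives
\[
[\bh_{v,N},y_1]\equiv\lambda_v(w_1)y_1\pmod I\qquad(w_1\in K_0,\ y_1\in L_{w_1}).
\]
Choose $v$ with $\lambda_v(w)\ne0$. Since $\lambda_v(\delta)=0$, the element $\lambda_v(w)^{-n}(\ad\bh_{v,N})^ny$ of $L$ is congruent to $y$ modulo $I$. It has the same degree and the same image under $\psi$ as $y'$. So it equals $y'$ by Lemma \ref{lem:real}(1).
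\end{proof}

\subsection{Construction and injectivity of $\phi$}
By Lemmas \ref{lem:inL} and \ref{lem:congruence}, the cosets $\bar\be_{v,r},\bar\bff_{v,r}\in L/I$ are defined for large $r\in d_v\Z$ and depend only on $r$ modulo $N$. By \eqref{eq:ef} the same holds for $\bar\bh_{v,r}$. Fourier inversion gives unique elements $E'_{v,a},F'_{v,a},H'_{v,a}\in L/I$ such that, for all large $r\in d_v\Z$,
\[
\bar\be_{v,r}=\sum_a\xi^{ar}E'_{v,a},\quad\bar\bff_{v,r}=\eps_v\sum_a\xi^{ar}F'_{v,a},\quad\bar\bh_{v,r}=\eps_v\sum_a\xi^{ar}H'_{v,a}.
\]
Substitute these expressions in \eqref{eq:ef} and \eqref{eq:he}, use \eqref{eq:Fourier}, and compare Fourier coefficients in both indices. This gives the last three relations of \eqref{eq:KM} for the matrix $C_N$, and these imply the first. The operators $\ad E'_{v,a}$ and $\ad F'_{v,a}$ are locally nilpotent by Lemma \ref{lem:real}(2). So the Serre relations hold as well, and we obtain a homomorphism
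\[
\phi\colon\g\to L/I,\qquad E_{v,a}\mapsto E'_{v,a},\quad F_{v,a}\mapsto F'_{v,a}.
\]
Comparison with \eqref{eq:psi} shows that $\bar\psi\phi$ is the identity of $\g$. In particular $\phi$ is injective.

\subsection{Surjectivity of $\phi$}
Let $x\in Q_0$. Since $\deg e_x\ne0$, the element $\bu_{S_x}$ lies in $G^+$ or in $G^-$. So it is a linear combination of iterated brackets of degree $e_x$, either in the $\be_{v,r}$ or in the $\bff_{v,r}$. All these brackets have the same number $l$ of factors, namely the absolute value of the height of $\deg e_x$. In such an expression replace each index $r$ by $r+nN$, with $n$ large. The result is an element $y'\in G_{e_x+lnN\delta}$ with $\psi(y')=\psi(\bu_{S_x})$. It lies in $L$, and its coset lies in the image of $\phi$. By Lemma \ref{lem:congruence} this coset is $\bar\bu_{S_x}$. Hence $\phi$ is surjective and $\bar\psi=\phi^{-1}$. This proves Theorem \ref{thm:concealed}.\qed

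\subsection{Proof of Theorem \ref{thm:main}}\label{sub:canonical}
Let $A$ be canonical. We claim that
\begin{equation}\label{eq:identify}
\bu'_x=s_x\bu_{M(e_x+N\delta)}\qquad(x\in Q_0).
\end{equation}
For each simple module in (C4) we show that there is exactly one indecomposable object $X$ in $\cC$ or $\cC[1]$ of class $e_x+N\delta$, and that $\bu_X\in G$ and $\psi(\bu_X)=s_x\psi(\bu_{S_x})$. Lemma \ref{lem:real}(1) then gives $s_x\bu_X=\bu'_x\in L$. In particular $X$ is a module, and \eqref{eq:identify} follows.

\emph{Case 1. $S_x=S_{ij}$.} The class has rank $0$ and nonzero Euler form with $\udim S_{ij}$. So $X$ comes from $\mathcal T_i$, where it is the object with top $S_{ij}$ and length $1+Np_i/d_i$. Thus $\bu_X=\be_{(i,j),N}$, and we apply \eqref{eq:psi}.

\emph{Case 2. $S_x=P$.} Here $X$ is a bundle of $\cC^\circ$. If $P=V_r$, then $X=V_{r+N}$. If $P=B_r$, then $X=B_{r+N/2}$. We apply \eqref{eq:psi} or \eqref{eq:psiB}.

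\emph{Case 3. $S_x=\tau P'[1]$.} Here $X=\tau V[1]$, where $V$ is the indecomposable bundle of $\cC^\circ$ of class $\udim P'-N\delta$. Transpose the formula of Lemma \ref{lem:tau}. It expresses $\bu_{S_x}$ and $\bu_X$ as the images of two elements $\bu_{Y}^-$ and $\bu_{Y'}^-$ under one and the same polynomial in the $\ad\bff_{(i,j),0}$. The bundles $Y,Y'\in\cC^\circ$ have the rank of $P'$, and their classes differ by $N\delta$. By \eqref{eq:psi} or the remark after \eqref{eq:psiB}, $\psi(\bu_{Y'}^-)=s_x\psi(\bu_Y^-)$. Hence $\psi(\bu_X)=s_x\psi(\bu_{S_x})$.

Thus $I=I_N(A)$. Finally let $N=1$. The module $\Hom(T,V_{-1})$ vanishes at both end vertices by (C3) and (C4), so it is a torsion object. Its canonical map to the bundle $V_{-1}$ is therefore zero, and so the module is zero. Hence $V_{-1}[1]$ is a module. Now $\be_{v,0}=\bu_{M(\alpha_v)}$ and $\bff_{v,1}=\pm\bu_{M(\delta-\alpha_v)}$, with the minus sign exactly for $v=*$. These elements lie in $L$ by Proposition \ref{prp:exceptional}, and $\psi$ maps them to $E_v$ and $F_v$.\qed

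\section{Root spaces}

We prove Theorem \ref{thm:root}. As $N=1$, formula \eqref{eq:psi} shows that $\psi$ maps $G_w$ into $\g(\Delta)_{\deg w}$ and that $\psi(y^-)=\psi(y)^-$.

Let $M$ be exceptional, and write $\beta=\deg\udim M=\sum_v\beta_v\alpha_v$. Then $\bu_M\in L$ by Proposition \ref{prp:exceptional}, and $d(M)=\langle\beta,\beta\rangle>0$. Applying $\psi$ to $[\bu_M,\bu_M^-]=\kappa(\udim M)/d(M)$, we obtain
\[
[\psi(\bu_M),\psi(\bu_M)^-]=\sum_v\beta_v\frac{\langle\alpha_v,\alpha_v\rangle}{\langle\beta,\beta\rangle}H_v\ne0 .
\]
So $\beta$ is a root of positive norm, that is, a real root. The right side is $\beta^\vee$, so $\psi(\bu_M)$ is normalized.

Next let $M$ lie in the tubular family, with $\udim M\notin\Z\delta$. Then $\bu_M=U_{a,b-np_i}$ for some $i$, with $0<a-b<p_i$ and $n\ge0$. The element $U_{ab}$ belongs to an exceptional module with the same $\beta$. Choose $v$ in the $i$-th arm with $\lambda_v(\beta)\ne0$. By \eqref{eq:tube},
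\[
\bu_M=\lambda_v(\beta)^{-n}(\ad\bh_{v,1})^nU_{ab}\in L.
\]
By \eqref{eq:shift}, $\psi(\bu_M)=\psi(U_{ab})$, which is normalized.

Finally let $\Delta$ be a Dynkin diagram and $\beta$ a positive root. The extension closure of $V_0$ and the $S_{ij}$ $(j\ne0)$ in $\cC$ is the module category of a hereditary algebra of type $\Delta$. By \cite{DR} it contains an exceptional object $X$ of class $\beta$. If $X$ is a bundle, then for large $n$ the objects $\sigma^nX$ and $\sigma^{-n}X[1]$ are exceptional $A$-modules giving the roots $\beta$ and $-\beta$. If $X$ is torsion, then it is a module, and $\bu_X=U_{ab}$ with $0<a-b<p_i$. The root $-\beta$ is then given by $U_{b,a-p_i}$. Normalized vectors $y_\beta$ $(\beta>0)$, their transposes and the $H_v$ form a Chevalley basis \cite[Sect.~25.2]{Hum}.\qed

\begin{rem}
In the setting of \cite{As2}, Theorem \ref{thm:root} applies to $M(w)$ for every positive root $w$ of the quadratic form of $A$. So the scalars $r_w\in\C^\times$ defined in \cite[Sect.~8.2]{As2} by $\bar\bu_{M(w+\delta)}=r_w\bar\bu_{M(w)}$ are all $\pm1$. Outside the domestic case we make no claim about non-exceptional modules of nonzero rank.
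\end{rem}

\section{Examples}

\subsection{Star-shaped trees}
Let $A$ be the canonical algebra given by the usual quiver with relations, with arbitrary weights $(p_1,\dots,p_t)$ at distinct $k$-rational points of the projective line. Theorem \ref{thm:main} with $N=1$ realizes the derived Kac-Moody algebra of the star whose arms have $p_1-1,\dots,p_t-1$ vertices besides the centre. Every star-shaped tree occurs when $k$ is large enough. For instance, the weights $(2,3,7)$ give the hyperbolic algebra $E_{10}$.

\subsection{Non-simply-laced simple Lie algebras}
Let $F/k$ be an extension of degree $m$ with Frobenius automorphism $\varphi$. Consider the tame bimodule whose representations are pairs of $F$-spaces with one linear and one $\varphi$-semilinear map from the first to the second. Here $\eps=1$. The representations $R=(F,F;1,0)$ and $R'=(F,F;1,\varphi)$ are simple regular of class $\delta$, with endomorphism fields $F$ and $k$. So $(d_i,m_i)$ is $(1,1)$ for $R$ and $(1,m)$ for $R'$, and $1$ is a period. We obtain the following types, where weight $1$ means that the representation is not used.
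\[
\begin{array}{c|cccc}
\Delta&B_n&C_n&F_4&G_2\\\hline
m&2&2&2&3\\
\text{weight of }R&n-1&1&2&1\\
\text{weight of }R'&2&n&3&2
\end{array}
\]
Consequently every finite-dimensional simple complex Lie algebra is the quotient of $L(A)_1^{\C}$, for a canonical algebra $A$, by the relations $\bu_{M(e_x+\delta)}=\bu_{S_x}$.

\subsection{Periods and signs}
Take the Kronecker bimodule over $k$, and attach the weight $2$ to $t\geq1$ closed points of degree $d$. The least period is $N=d$, and $C_N$ is the Cartan matrix of the complete bipartite graph on $d+t$ vertices. For $(d,t)=(3,1)$ the star $\Delta$ is $G_2$, but the quotient is of type $D_4$. For $(d,t)=(2,2)$ it is of type $A_3^{(1)}$.

The condition on $N$ in Theorem \ref{thm:main} cannot be weakened. If $N$ is not a period, then by (C2) and (C3) some $e_x+N\delta$ is not the class of an indecomposable module.

The sign $s_x$ is also forced. Let $\eps=2$, let $S_{x_0}$ be the simple module of rank $\pm2$, and reverse the sign in the relation at $x_0$. By the Leibniz rule, $\ad\bh_{v,N}$ acts on the image of $L_w$ in the new quotient by the scalar $\lambda_v(w)-2w_{x_0}\lambda_v(e_{x_0})$, where $w=\sum_xw_xe_x$. For $w=N\delta$ and suitable $v$ this scalar is nonzero. But $[\bh_{v,N},\bh_{v',N}]=0$ by Proposition \ref{prp:relations}. So all $\bh_{v',N}$ vanish in the new quotient. Hence so do all $\bu'_x$ and all $\bu_{S_x}$, and the quotient is zero. For example, for the algebra of a bimodule of dimensions $(1,4)$ and $N=2$, the ideal $I_2(A)$ gives $\mathfrak{sl}_3$, whereas the relations without the sign give $0$.

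\end{document}
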